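\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}

\title{Adaptive Seeding with Monotone Submodular Functions:\\ When Is $1-1/e$ Attainable?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In adaptive seeding, a budget of $k$ is spent in two stages: first on some accessible nodes of a network, and then on those of their neighbors that randomly become available. The goal is to maximize a monotone submodular function of the second stage set. Badanidiyuru et al.\ (2016) gave a $(1-1/e)^2-\eps$ approximation, while the only known barrier was the factor $1-1/e$ inherited from maximum coverage.

We settle whether $1-1/e$ can be attained. The answer depends on whether first stage nodes share random neighbors. If they do not, and in particular if every invitation succeeds independently, we give a polynomial time $1-1/e-\eps$ approximation, which is optimal. The algorithm builds on the scan for large marginals that Udwani (2018) introduced for multi-objective submodular maximization. If they do, we show that the problem is NP-hard to approximate within $0.6318<1-1/e$. So general adaptive seeding is strictly harder than submodular maximization with a cardinality constraint.
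\end{abstract}

\noindent\textbf{Keywords:} adaptive seeding, monotone submodular functions, approximation algorithms

\section{Introduction}
In influence maximization one picks a few members of a network to start a cascade, and the expected reach is a monotone submodular function of the chosen set \citep{kkt}. Often only a small core of users can be approached directly, and the influential people are among their friends. \citet{ss} therefore proposed to spend part of the budget on core users, who invite their friends, and the rest on friends who respond.

Formally, we are given a bipartite graph between a set $X$ of \emph{nodes} and a set $N$ of \emph{elements}, a monotone submodular function $f$ on $N$ with $f(\emptyset)=0$, and a budget $k$. Write $N(S)$ for the neighbors of $S\subseteq X$. Each element $j$ is realized independently with a given probability $p_j$, and $R$ is the set of realized elements. We consider the problem
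$$AS:\quad \max_{S\subseteq X,\ |S|\le k}\ \E\Big[\max\big\{f(T):\ T\subseteq R\cap N(S),\ |T|\le k-|S|\big\}\Big].$$
A \emph{policy} opens the nodes $S$, observes $R\cap N(S)$, and picks $T$. An approximation algorithm must carry out both stages in polynomial time. The randomness can describe two different situations.

\medskip\noindent\textbf{When a person responds once and for all:} whether $j$ is available does not depend on which of its neighbors were opened, or how many. This is $AS$ on an arbitrary graph, and we call it the case of \emph{shared realizations}.

\medskip\noindent\textbf{When every invitation is a separate trial:} each edge $(x,j)$ succeeds independently with its own probability, and $j$ is available if an edge from an opened node succeeds. We call this the case of \emph{independent invitations}. Make one copy of $j$ for each of its edges, and let $f$ treat the copies as the same element. This turns the problem into $AS$ with pairwise disjoint neighborhoods $N(x)$.

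\subsection{Related Work}
If a single node is adjacent to everything and all $p_j=1$, then $AS$ is submodular maximization with a cardinality constraint. So in both cases, beating $1-1/e$ is NP-hard \citep{feige} and needs exponentially many value queries \citep{nw}.

\citet{ss} gave a constant factor approximation for influence functions of the triggering model. \citet{hs} obtained $1-1/e$ for additive functions, and \citet{rss} studied non-uniform costs. The work closest to ours is \citet{bprss}, which gives $(1-1/e)^2-\eps\approx 0.399$ for every monotone submodular function. Their algorithm greedily combines blocks of constant size, and optimizes each block by enumeration once its realization is seen. One factor $1-1/e$ is lost by the greedy algorithm. The other is lost by comparing with non-adaptive policies. To our knowledge, neither this guarantee nor the $1-1/e$ barrier has been improved, even for disjoint neighborhoods.

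Our starting point is a paper on a different problem. To maximize several submodular functions at once, \citet{udwani} scans the ground set and keeps each element whose marginal value is large. Few elements are kept, concavity shows that paying for them costs little, and what remains is small enough for independent rounding. This replaces an expensive enumeration in \citet{cvz}.

We also borrow several standard tools. We grow a fractional solution as in the continuous greedy algorithm \citep{ccpv}, using a constant number of threshold passes as in \citet{bv}. As in \citet{an}, this compares directly with an adaptive optimum. Our price update is the virtual queue method described by \citet{neely}.

\subsection{Our Contributions}
We show two results, which together determine in which of the two cases $1-1/e$ is attainable.

\medskip\noindent\textbf{1. Optimal approximation for independent invitations:} For every fixed $\eps>0$ we give a randomized polynomial time $1-1/e-\eps$ approximation (Theorem~\ref{alg}). The difficulty is that the best use of a single node is itself a hard submodular problem. We apply Udwani's scan inside each neighborhood. If the scan collects a large value, the node is worth far more than it costs to open, and this can happen only for a few nodes. Otherwise the scan certifies that sets of constant size are nearly the best use of the node, and enumeration finds them.

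\medskip\noindent\textbf{2. Hardness below $1-1/e$ for shared realizations:} In general, $AS$ is NP-hard to approximate within $0.6318$, whereas $1-1/e=0.63212\ldots$ (Theorem~\ref{hard}). The gap is small, but it is an absolute constant, and it rules out a $1-1/e-\eps$ approximation for the original problem. The obstacle is again a few elements of large value, which are now both random and shared.

\medskip\noindent\textbf{An immediate corollary.} Copying an element with $p_j=1$ does not change the problem. So the first result also holds for shared realizations whenever every element with $p_j<1$ has a single neighbor.

\medskip
We do not determine the exact threshold for shared realizations. It now lies between $(1-1/e)^2$ and $0.6318$.

\medskip\noindent\textbf{Outline:} Section 2 has definitions and two known lemmas. Section 3 proves the two results, and Section 4 lists open problems. The appendix explains how expectations are estimated.

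\section{Preliminaries}
\subsection{Definitions \& review}
The function $f$ is given by a value oracle. We write $f(B|A)=f(A\cup B)-f(A)$, $f(j)=f(\{j\})$ and $n=|X|+|N|$. For weights $w$ we write $w(B)=\sum_{j\in B}w_j$. Let $(S^*,T^*)$ be an optimal policy and $\OPT$ its value. The set $S^*$ is fixed, while $T^*$ depends on $R$.

We assume that $2\le k\le n$, and we discard elements with no neighbor or with $p_jf(j)=0$. Opening one neighbor of $j$ and taking $j$ when it is realized is feasible. Hence
\begin{equation}\label{scale}
\max_j p_jf(j)\ \le\ \OPT\ \le\ \sum_j p_jf(j)\ \le\ n\,\OPT .
\end{equation}

The following form of concavity lets us delete parts of a solution, or scale it down.

\begin{lem}\label{thin}
Let $Y_1,\dots,Y_t$ be random subsets of $N$, and let $\gamma_s=\E f(Y_s|Y_1\cup\dots\cup Y_{s-1})$. If $I\subseteq\{1,\dots,t\}$ is a random set independent of them, then
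$$\E f\Big(\bigcup_{s\in I}Y_s\Big)\ge\sum_s\Pr[s\in I]\,\gamma_s .$$
\end{lem}
\begin{proof}
Add the sets $Y_s$ with $s\in I$ in increasing order of $s$. By submodularity, each adds at least $f(Y_s|Y_1\cup\dots\cup Y_{s-1})$. Now take expectations.
\end{proof}

For the hardness result we use Feige's theorem on maximum coverage.

\begin{lem}[\citealp{feige}; see \citealp{kpv}]\label{feige}
Fix $\xi>0$. Given an integer $\kappa$ and a family $\mathcal W$ of subsets of a set $U$, each of size $|U|/\kappa$, it is NP-hard to distinguish the following cases.
\begin{itemize}
\item[] \textsc{Yes}: some $\kappa$ sets of $\mathcal W$ partition $U$.
\item[] \textsc{No}: for every $q$, any $q$ sets of $\mathcal W$ cover at most a $1-e^{-q/\kappa}+\xi$ fraction of $U$.
\end{itemize}
\end{lem}
\noindent\emph{Remark:} The \textsc{No} case is usually stated for $q\le c\kappa$, where $c$ is any constant, and with $(1-1/\kappa)^q$ in place of $e^{-q/\kappa}$. The form above follows. For $q>\kappa\ln(1/\xi)$ it is trivial, and we may assume that $\kappa$ is large since bounded $\kappa$ can be handled by enumeration.

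\subsection{Some natural approaches}
It helps to see where simple strategies lose a factor. One can fix in advance the probability with which each realized element is taken. This gives up the choice among the realized neighbors of a node, and can cost a factor $1-1/e$ before any optimization is done. One can instead open nodes greedily and run a second greedy algorithm inside each neighborhood, but then the two losses compound. Finally, one can enumerate small subsets of a neighborhood, which fails for nodes that should supply many elements.

Our algorithm uses fixed probabilities at a few nodes and enumeration at all the others. The scan decides which is which.

\section{Main Results}
\subsection{A $1-1/e-\eps$ approximation for independent invitations}
In this section the neighborhoods $N(x)$ are disjoint, and $R_x=R\cap N(x)$. Fix $\eps\le 1/10$ with $1/\eps$ an integer. The notation $O(\cdot)$ hides absolute constants. Set
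$$\delta=\eps^6,\quad r=1/\delta,\quad M=3\eps^{-3},\quad K_1=12\eps^{-7},\quad L_i=\eps^{-15}K_i^2,\quad K_{i+1}=2L_i/\eps .$$
We make three assumptions, which Appendix~\ref{app} removes. First, $k$ exceeds a sufficiently large constant depending on $\eps$. Second, $f$ is scaled so that $k/2\le\OPT\le k$. Third, expectations can be computed exactly.

The algorithm builds a list of mutually independent random sets, called \emph{pieces}. There are two kinds.
\begin{itemize}
\item An \emph{element piece} for $j$ equals $\{j\}$ with probability $\delta p_j$ and is empty otherwise. Its cost is $\delta p_j$.
\item A \emph{node piece} for $x$ is given by a rule $B$ that maps each subset of $N(x)$ to a subset of itself. With probability $\delta$ the piece equals $B$ applied to a private independent copy of $R_x$. Otherwise it is empty. Its cost is $\delta(1+\E|B(R_x)|)$.
\end{itemize}
Let $A$ be the union of the pieces currently in the list. For a fixed set $B$, let $g(B)=\E f(B|A)$. The function $g$ is monotone and submodular, and it decreases as pieces are added. The \emph{gain} of a piece is the increase in $\E f(A)$ when the piece is appended. The list is only a plan, which Stage 3 turns into a policy.

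\medskip\noindent\textbf{Stage 1: Visiting a node.} The algorithm makes $r$ passes over $X$. Pass $i$ uses a price $\lambda=\lambda_i\in[\eps,4\eps^{-3}]$, specified in Stage 2. Initially no node is \emph{marked}. A visit to $x$ in pass $i$ has three steps.
\begin{enumerate}
\item[(a)] Scan the elements $j\in N(x)$ in any order. Let $w_j$ be the current value of $g(\{j\})$, and append an element piece for $j$ if $w_j\ge\lambda$. Break off the scan if the cost of its pieces reaches $\eps^4k$. Let $J$ be the set of elements that received a piece, and let $\Gamma=\delta\sum_{j\in J}p_jw_j$ be their total gain.
\item[(b)] If $x$ is unmarked and $\Gamma\ge K_i$, mark $x$ permanently and pay a \emph{charge} of $M$.
\item[(c)] If $x$ is still unmarked, remove the pieces added in (a). Let $B(R_x)$ maximize $g(B)-\lambda|B|$ over all $B\subseteq R_x$ with $|B|\le L_i$. Append the node piece with this rule if
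$$\E\big[g(B(R_x))-\lambda|B(R_x)|\big]\ge\lambda .$$
\end{enumerate}
Every piece that is kept has gain at least $\lambda$ times its cost. A scan that is broken off has $\Gamma\ge\eps^5k\ge K_i$, so its pieces are kept.

The next lemma shows that the size limit in step (c) is harmless.

\begin{lem}\label{light}
Suppose that step (c) is executed for $x$ in pass $i$. For every random set $B^*\subseteq R_x$,
$$\E\big[g(B(R_x))-\lambda|B(R_x)|\big]-\lambda\ \ge\ \E\big[g(B^*)-(1+\eps)\lambda(1+|B^*|)\big].$$
Moreover, the node piece has gain at most $L_i$.
\end{lem}
\begin{proof}
Write $K=K_i$ and $L=L_i$. The scan was completed and $\Gamma<K$. Therefore
\begin{equation}\label{cert}
\sum_{j\in J}p_jw_j<\frac K\delta,\qquad \sum_{j\in J}p_j<\frac{K}{\delta\lambda},\qquad w_j<\lambda\ \text{ for } j\in N(x)\setminus J .
\end{equation}
Let $Z$ be the union of the removed pieces. For every fixed $B\subseteq N(x)$, submodularity gives
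\begin{equation}\label{linear}
g(B)\le \E f(Z|A)+\sum_{j\in B}\E f(\{j\}|A\cup Z)\le K+w(B).
\end{equation}

Let $\mathcal O$ be the event $|R\cap J|>L$. Define $B'=B^*$ if $|B^*|\le L$. If $|B^*|>L$, define $B'=\emptyset$ on $\mathcal O$ and $B'=B^*\cap J$ otherwise. In all cases $B'\subseteq R_x$ and $|B'|\le L$.

Suppose that $|B^*|>L$. Then $K\le\eps\lambda L\le\eps\lambda|B^*|$. Applying \eqref{linear} to $B^*\setminus B'$, and then \eqref{cert}, we get
$$g(B^*)\le g(B')+\eps\lambda|B^*|+\lambda|B^*\setminus B'|+\mathbf 1_{\mathcal O}\,w(R\cap J).$$
Rearranging,
$$g(B^*)-(1+\eps)\lambda|B^*|\le g(B')-\lambda|B'|+\mathbf 1_{\mathcal O}\,w(R\cap J).$$
This also holds, trivially, when $|B^*|\le L$. By independence, Markov's inequality and \eqref{cert},
$$\E[\mathbf 1_{\mathcal O}\,w(R\cap J)]=\sum_{j\in J}p_jw_j\Pr\big[|R\cap J\setminus\{j\}|\ge L\big]\le\frac{K^2}{\delta^2\lambda L}=\frac{\eps^3}{\lambda}\le\eps\lambda .$$
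The rule $B(R_x)$ does at least as well as $B'$, so the first claim follows.

By \eqref{cert} and \eqref{linear}, the gain of the piece is at most $\delta(K+K/\delta+\lambda L)\le 2K+4\eps^3L\le L$.
\end{proof}

\noindent\textbf{Stage 2: Setting prices.} Each pass visits the nodes once, in any order. If the cost of the pieces kept in this pass, plus its charges, is at least $\eps^4k$ after some visit, the pass is \emph{cut short} and ends at once. Let $c_ik$ be the total cost of pass $i$, including charges. Let $v_i=\E f(A)$ after pass $i$, with $v_0=0$.

Put $\delta'=(1+\eps)\delta$ and $\rho=\delta/(1+\eps)^2$. The price rises with the amount overspent so far:
$$Q_0=0,\qquad \lambda_i=\eps+\frac{Q_{i-1}}{\eps(1+\rho)^{i-1}},\qquad Q_i=\max\{0,\ Q_{i-1}+c_i-\delta'\}.$$
One visit costs at most $\eps^4k+1+M+L_r$, so $c_i\le3\eps^4$ for large $k$. Hence $Q_i\le\sum_sc_s\le3\eps^{-2}$, and $\lambda_i\le4\eps^{-3}$ as promised. The charges total at most $3\eps^{-2}k$, so \emph{at most $\eps k$ nodes are ever marked}.

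\begin{lem}\label{pass}
For every pass $i$,
$$(1+\eps)^2(v_i-v_{i-1})\ge\delta(\OPT-v_i)+\lambda_ik(c_i-\delta').$$
\end{lem}
\begin{proof}
Write $\lambda=\lambda_i$ and $\Delta=v_i-v_{i-1}$. A node marked in this pass contributes gain at least $K_i$, and $\lambda M\le\eps K_i$. So $\lambda$ times the charges of the pass is at most $\eps\Delta$.

Suppose first that the pass is cut short. Every piece gains at least $\lambda$ times its cost, so $(1+\eps)\Delta\ge\lambda kc_i\ge\eps^5k$. It follows that $\eps(1+\eps)\Delta\ge\delta k\ge\delta\,\OPT$. Adding the two bounds gives $(1+\eps)^2\Delta\ge\delta\,\OPT+\lambda kc_i$, which implies the claim.

Otherwise every node was visited and every scan was completed. Let $\bar g$ be the function $g$ at the end of the pass. Define the \emph{profit} of $x$ as the gain of the pieces kept during its visit, minus $\lambda$ times their cost. All profits are non-negative.

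For $x\in S^*$, let $B^*_x=T^*\cap N(x)$. If $x$ is marked after its visit, we use $\Pr[j\in B^*_x]\le p_j$ and $w_j\ge\bar g(\{j\})$ to see that its profit is
$$\delta\sum_{j\in N(x)}p_j\max\{0,w_j-\lambda\}\ \ge\ \delta\,\E\big[\bar g(B^*_x)-\lambda|B^*_x|\big].$$
If $x$ is unmarked, Lemma~\ref{light} shows that its profit is at least
$$\delta\,\E\big[\bar g(B^*_x)-(1+\eps)\lambda(1+|B^*_x|)\big].$$
This last bound therefore holds for every $x\in S^*$.

Now $\sum_{x\in S^*}(1+|B^*_x|)\le k$. By subadditivity and monotonicity,
$$\sum_{x\in S^*}\E\bar g(B^*_x)\ge\E\bar g(T^*)\ge\OPT-v_i .$$
Summing the profits and including the charges yields
$$(1+\eps)\Delta-\lambda kc_i\ge\delta(\OPT-v_i)-\delta'\lambda k .$$
Since $\Delta\ge0$, the claim follows.
\end{proof}

The algorithm may exceed the budget, but then it gains proportionally more value.

\begin{lem}\label{all}
We have $\sum_ic_i\le1+\eps+Q_r$ and $v_r\ge(1-1/e-O(\eps))(1+Q_r)\,\OPT$.
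\end{lem}
\begin{proof}
The first claim holds because $Q_r\ge\sum_i(c_i-\delta')$. For the second, rewrite Lemma~\ref{pass} as
$$(1+\rho)v_i-v_{i-1}\ge\rho\,\OPT+(1+\eps)^{-2}k\lambda_i(c_i-\delta').$$
Multiply by $(1+\rho)^{i-1}$ and sum over $i$ to get
$$(1+\rho)^rv_r\ge\big((1+\rho)^r-1\big)\OPT+\frac{k\,\Sigma}{(1+\eps)^2},$$
where
$$\Sigma=\sum_i\Big(\eps(1+\rho)^{i-1}+\frac{Q_{i-1}}{\eps}\Big)(c_i-\delta').$$
We have $Q_i^2\le Q_{i-1}^2+2Q_{i-1}(c_i-\delta')+(c_i-\delta')^2$ and $\sum_i(c_i-\delta')^2\le9\eps^8r=9\eps^2$. Together with $(1+\rho)^r\le e$, this gives
$$\Sigma\ge-e\eps(1+\eps)+\frac{Q_r^2-9\eps^2}{2\eps}\ge\frac{Q_r^2}{2\eps}-8\eps .$$
Since $(1+\rho)^{-r}=1/e+O(\eps)$ and $1\le(1+\eps)^2(1+\rho)^r\le3.5$, we obtain
$$v_r\ge(1-1/e-O(\eps))\,\OPT+k\Big(\frac{Q_r^2}{7\eps}-8\eps\Big).$$
Finally, use $Q_r^2/(7\eps)\ge Q_r-2\eps$ and $k/2\le\OPT\le k$.
\end{proof}

\noindent\textbf{Stage 3: Rounding.} Delete all node pieces of marked nodes. Now unmarked nodes have only node pieces, and marked nodes have only element pieces. Let $\theta=(1-3\eps)/(1+\eps+Q_r)$. The policy makes the following choices independently.
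\begin{itemize}
\item It opens every marked node. If an element $j$ of a marked node has $t$ pieces and is realized, the policy takes it with probability $t\theta\delta$.
\item If an unmarked node $x$ has $t$ node pieces, the policy opens $x$ with probability $t\theta\delta$. In that case it chooses one of the $t$ rules uniformly and takes $B(R_x)$.
\end{itemize}
These are probabilities, because $t\le r$. Let $S$ and $T$ be the resulting sets. If $|S|>k$ the policy opens nothing, and if $|S|+|T|>k$ it takes nothing. The two safeguards are not included in the definition of $S$ and $T$.

\begin{lem}\label{round}
We have $\E f(T)\ge\theta(1-\eps)v_r$ and $\E\big[f(T)\,\mathbf 1\{|S|+|T|>k\}\big]\le\eps\,\OPT$.
\end{lem}
\begin{proof}
Consider a node that was marked in pass $i$. By Lemma~\ref{light}, its deleted pieces have total gain at most $\sum_{s<i}L_s\le\eps K_i$. The scan that marked it gained at least $K_i$. So the deleted pieces account for gain at most $\eps v_r$ in all. Keep each remaining piece independently with probability $\theta$. By Lemma~\ref{thin}, the union of the kept pieces has expected value at least $\theta(1-\eps)v_r$.

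Let $a$ range over the unmarked nodes and the elements of marked nodes. Let $T_a$ be the part of $T$ contributed by $a$. \emph{Since the neighborhoods are disjoint, the sets $T_a$ are independent.} Let $Y_1,\dots,Y_t$ be the pieces of $a$, where a piece that is not kept is replaced by $\emptyset$. For every fixed set $H$,
$$\E f(T_a|H)=\sum_s\E f(Y_s|H)\ge\E f(Y_1\cup\dots\cup Y_t|H).$$
So we can replace the pieces of $a$ by $T_a$, one $a$ at a time, without decreasing the expected value. This proves the first claim.

Let $C_a=|T_a|$, plus one if $a$ is a node and is opened. These costs are independent and at most $L_r+1\le\eps k$. By Lemma~\ref{all}, their total mean is at most $(1-3\eps)k$. At most $\eps k$ nodes are marked. So if $|S|+|T|>k$, then $\sum_{a'\ne a}C_{a'}>(1-2\eps)k$ for every $a$, and this last event is independent of $T_a$. By subadditivity and the Chernoff bound,
\begin{equation}\label{over}
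\E\big[f(T)\,\mathbf 1\{|S|+|T|>k\}\big]\le\exp\Big(-\frac{\eps^2k}{3(L_r+1)}\Big)\sum_a\E f(T_a).
\end{equation}

It remains to bound the sum. Opening one node and applying one rule is a feasible policy. So the unmarked nodes contribute at most $\OPT$ times the expected number of them that are opened, which is at most $k\,\OPT$.

For a marked node $x$, put $z_j=\Pr[j\in T]$ for $j\in N(x)$. Then $z_j\le p_j$ and $\sum_jz_j\le k$. Consider the policy that opens $x$, flags each realized $j$ with probability $z_j/(2kp_j)$, and takes a flagged element only if it is the sole one. Its value is at least $\sum_jz_jf(j)/(4k)$. So the elements of $x$ contribute at most $4k\,\OPT$.

The sum in \eqref{over} is thus at most $5k^2\,\OPT$, and the second claim follows for large $k$.
\end{proof}

\begin{thm}\label{alg}
For every fixed $\eps>0$, there is a randomized polynomial time algorithm for adaptive seeding with independent invitations that, with high probability, outputs a policy of expected value at least $(1-1/e-\eps)\,\OPT$. The policy runs in polynomial time.
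\end{thm}
\begin{proof}
By Lemmas~\ref{all} and~\ref{round}, the policy has expected value at least
$$\theta(1-\eps)v_r-\eps\,\OPT\ge(1-1/e-O(\eps))\,\OPT .$$
Rescaling $\eps$ gives the guarantee. There are at most $rn$ visits, and a rule is evaluated by enumerating $n^{O(L_r)}$ sets. Here $r$ and $L_r$ depend only on $\eps$. Appendix~\ref{app} removes the three assumptions.
\end{proof}

\subsection{Hardness of a $0.6318$ approximation for shared realizations}
The idea is as follows. A rare large element covers a tenth of a space. For each type of large element, there is a matching family of small elements that covers exactly the other nine tenths. The optimal policy reaches all of these and wastes nothing.

An algorithm faces maximum coverage in the first stage, so it misses some large elements and parts of each matching family. It can fall back on small elements that are spread over the whole space. However, these overlap the large element it did obtain. We show that no choice of first stage spending makes up for both losses.

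\medskip\noindent\textbf{The gadget.} Take an instance $(U,\mathcal W,\kappa)$ from Lemma~\ref{feige}, with $\xi$ a small constant. By duplicating points, assume that $m=|U|$ is a multiple of $405$ and at least $2/\xi$. Choose a set of \emph{labels} $\Lambda\supset U$ with $|\Lambda|=10m/9$, and put
$$D=|\Lambda|/225,\qquad b=\kappa|\Lambda|,\qquad h=1/10,\qquad \eta=1/15 .$$
For each \emph{type} $\sigma\in\{0,1,\dots,D\}$, draw a label $\ell_\sigma\in\Lambda$ and a point $\pi_\sigma\in U$, all uniformly and independently. These variables serve only to define $f$ and are unrelated to $R$. Each element covers an event in their probability space, and $f(T)$ is the probability of the union of the events covered by $T$. The gadget has the following parts.
\begin{itemize}
\item There is a \emph{small} element $(\sigma,u,W)$ for each $W\in\mathcal W$, where either $\sigma=0$ and $u\in\Lambda$, or $\sigma\ge1$ and $u\in U$. It is always realized. It covers the event $\{\ell_\sigma=u,\ \pi_\sigma\in W\}$, which has probability $1/b$.
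\item There is a \emph{large} element $(\sigma,u)$ for each $\sigma\ge1$ and $u\in U$. It is realized with probability $\eta/(Dm)$. It covers the event $\{\ell_\sigma\notin U\}$, which has probability $h$.
\item A root node is adjacent to all small elements of type $0$.
\item There is a node $(\sigma,W)$ for each $\sigma\ge1$ and $W\in\mathcal W$. For every $u\in W$, it is adjacent to the large element $(\sigma,u)$ and to all small elements $(\sigma,u,\cdot)$.
\end{itemize}
The instance consists of $G=\lceil\xi^{-3}\rceil$ disjoint gadgets. The objective is the sum of their functions, and the budget is
$$k=\Big\lceil Gb\Big(1-\frac1{500}+2\xi\Big)\Big\rceil .$$
The objective is monotone and submodular. It can be evaluated exactly in polynomial time, since events of different types are independent.

\begin{lem}\label{yes}
In the \textsc{Yes} case, $\OPT\ge(1-\xi)G$.
\end{lem}
\begin{proof}
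In each gadget, open the root and all nodes $(\sigma,W)$ with $W$ in the partition. This costs $1+D\kappa=1+b/225$ and reaches every element.

If no large element is realized, take the $b$ elements $(0,u,W)$ with $W$ in the partition. Otherwise take one realized large element, say of type $\sigma$, together with the $9b/10$ elements $(\sigma,u,W)$ with $W$ in the partition. Either way the gadget has value $1$.

Some large element is realized with probability at least $\eta-\eta^2/2=29/450$. So the expected cost of a gadget is at most
$$2+b\Big(1+\frac1{225}-\frac{29}{4500}\Big)\le b\Big(1-\frac1{500}+\xi\Big).$$
The costs of the gadgets are independent, and each varies in an interval of length at most $b$. By Chebyshev's inequality, the total exceeds $k$ with probability at most $1/(4\xi^2G)\le\xi$. On that event, take nothing in the second stage.
\end{proof}

Now assume the \textsc{No} case. Fix one gadget, and let $S$ be the set of nodes opened in it. For $\sigma\ge1$, suppose that $S$ contains $t_\sigma\kappa$ nodes of type $\sigma$. Let $y_\sigma$ be the fraction of $U$ that their sets leave uncovered, so that $y_\sigma\ge e^{-t_\sigma}-\xi$. Define
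$$\psi(y)=\min\Big\{2,\ 1+\frac1{18y}\Big\},\qquad \psi(0)=2 .$$
Let $\nu$ be the number of realized large elements in $N(S)$. Put $\Psi=\psi(y_\sigma)$ if $\nu=1$ and that element has type $\sigma$. Put $\Psi=2\nu$ otherwise.

\begin{lem}\label{second}
Every $T\subseteq R\cap N(S)$ satisfies
$$f(T)\le1-\frac2e+\Big(\frac1e+\sqrt\xi\Big)\frac{|T|}b+\frac{h\Psi}e .$$
\end{lem}
\begin{proof}
In this proof $R$ and $T$ are fixed, and expectations are over the labels. Let $s_{\tau,u}\kappa$ be the number of small elements $(\tau,u,\cdot)$ in $T$, and let $s=\sum_\tau s_{\tau,\ell_\tau}$. Then $\E s\le|T|/b$.

Any $t\kappa$ sets of $\mathcal W$ cover a fraction of $U$ that is at most
$$\min\{t,\ 1-e^{-t}+\xi\}\le1-e^{-t}+\min\{t^2/2,\ \xi\}\le1-e^{-t}+\sqrt\xi\,t .$$
The points $\pi_\tau$ are independent. So, given the labels, the small elements of $T$ cover probability at most $1-e^{-s}+\sqrt\xi\,s$.

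Let $\mathcal H$ be the event covered by the $\nu$ available large elements. It depends only on the labels. It suffices to show that
$$V:=\Pr[\mathcal H]+\E\big[(1-\mathbf 1_{\mathcal H})(1-e^{-s})\big]\le1-\frac2e+\frac{\E s}e+\frac{h\Psi}e .$$
We use the tangent inequality
\begin{equation}\label{tangent}
1-e^{-s}\le1-z+z\ln z+zs\qquad\text{for all } z>0 .
\end{equation}
Taking $z=1/e$ gives $V\le1-2/e+\E s/e+(2/e)\Pr[\mathcal H]$. Since $\Pr[\mathcal H]\le h\nu$, this proves the bound with $2\nu$ in place of $\Psi$.

The remaining case is $\nu=1$, with the large element of type $\sigma$ and $y_\sigma>0$. Write $s=s'+s_{\sigma,\ell_\sigma}$, where $s'$ is independent of $\ell_\sigma$. Let $\mu=(1-h)y_\sigma$. There are three possibilities for $\ell_\sigma$.
\begin{itemize}
\item With probability $h$ it lies outside $U$, and $\mathcal H$ occurs.
\item With probability $1-h-\mu$ it is a covered point of $U$. Here we apply \eqref{tangent} with $1/e$ in place of $z$.
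\item With probability $\mu$ it is an uncovered point of $U$, so that $s=s'$. Here we apply \eqref{tangent} with $z=(\mu+h)/(e\mu)$.
\end{itemize}
The total coefficient of $\E s'$ is $(1-h-\mu)/e+\mu z=1/e$. Therefore
\begin{align*}
V&\le h+(1-h-\mu)\Big(1-\frac2e\Big)+\mu(1-z+z\ln z)+\frac{\E s}e\\
&=1-\frac2e+\frac{\mu+h}e\ln\Big(1+\frac h\mu\Big)+\frac{\E s}e .
\end{align*}
Finally, $(1+x)\ln(1+x)\le x+x^2/2$ for $x\ge0$. Hence
$$(\mu+h)\ln\Big(1+\frac h\mu\Big)\le h+\frac{h^2}{2\mu}=h\Big(1+\frac1{18y_\sigma}\Big).\qedhere$$
\end{proof}

Next we charge the term $\Psi$ to the first stage cost.

\begin{lem}\label{first}
With the expectation taken over $R$, we have $h\,\E\Psi\le|S|/b+1/900+\xi$.
\end{lem}
\begin{proof}
We first show that for every $\sigma\ge1$,
\begin{equation}\label{calc}
(1-y_\sigma)\,\psi(y_\sigma)\le\frac1{10}+\frac23t_\sigma+12\xi .
\end{equation}
Drop the subscript, and recall that $t\ge-\ln(y+\xi)$. If $y<1/18$, then $t\ge\ln18-18\xi$. The right side of \eqref{calc} is then at least $1/10+(2/3)\ln18>2$, as needed.

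If $y\ge1/18$, then $t\ge-\ln y-18\xi$. So it suffices to show that
$$\chi(y):=(1-y)\Big(1+\frac1{18y}\Big)+\frac23\ln y\le\frac1{10}\qquad\text{on } [1/18,1].$$
We have $\chi'(y)=-(18y^2-12y+1)/(18y^2)$, with roots $(2\pm\sqrt2)/6$. The maximum is therefore attained at $1/18$ or at $(2+\sqrt2)/6$. The values there are $-0.038\ldots$ and $0.097\ldots$, which proves \eqref{calc}.

Let each realized large element of $N(S)$, of type $\sigma$, contribute $\psi(y_\sigma)$. Let it contribute one more if some other large element is also realized. Since $\psi\ge1$, these contributions add up to at least $\Psi$.

The expected number of realized large elements of type $\sigma$ in $N(S)$ is $(1-y_\sigma)\eta/D$. Given any one of them, another large element is realized with probability at most $\eta$. By \eqref{calc},
\begin{align*}
h\,\E\Psi&\le\frac{h\eta}D\sum_{\sigma\ge1}(1-y_\sigma)\big(\psi(y_\sigma)+\eta\big)\\
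&\le\frac1{150}\Big(\frac1{10}+\frac1{15}+12\xi\Big)+\frac1{225D}\sum_{\sigma\ge1}t_\sigma .
\end{align*}
The first term is at most $1/900+\xi$. The second is at most $|S|/b$, because $b=225D\kappa$.
\end{proof}

\begin{thm}\label{hard}
It is NP-hard to approximate the optimal value of $AS$ within a factor of $0.6318$. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no randomized polynomial time algorithm yields a policy with this guarantee.
\end{thm}
\begin{proof}
In the \textsc{No} case, apply Lemmas~\ref{second} and~\ref{first} to an optimal policy and sum over the gadgets. The two stages together use at most $k$ in every realization. Hence
\begin{align*}
\frac{\OPT}G&\le1-\frac2e+\frac1e\Big(\frac k{Gb}+\frac1{900}\Big)+O(\sqrt\xi)\\
&=1-\frac1e-\frac1{1125\,e}+O(\sqrt\xi).
\end{align*}
We have $1-1/e-1/(1125e)=0.63179\ldots$. In the \textsc{Yes} case, $\OPT/G\ge1-\xi$ by Lemma~\ref{yes}. The instance has polynomial size, so taking $\xi$ small proves the first claim.

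The objective lies in $[0,G]$, so the value of a polynomial time policy can be estimated by simulating it. This gives the second claim.
\end{proof}

\section{Conclusion and Open Problems}
We asked whether adaptive seeding with a monotone submodular objective admits a $1-1/e-\eps$ approximation. It does when invitations succeed independently. Scanning for large marginals separates a few very valuable nodes from the rest, which can be handled by enumeration. It does not when realizations are shared, unless $\mathrm{NP}\subseteq\mathrm{BPP}$.

The main remaining question is the exact threshold for shared realizations. We have not optimized the constant $0.6318$, and we do not improve on $(1-1/e)^2$ in that case. Also, the exponent in our running time grows very quickly with $1/\eps$. It would be useful to obtain Theorem~\ref{alg} in time polynomial in both $n$ and $1/\eps$.

\appendix
\section{On estimating expectations}\label{app}
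We remove the three assumptions of Section 3.1. Let $\zeta$ be an inverse polynomial in $n$, and write $\bar f(B)=\sum_{j\in B}f(j)$. By \eqref{scale}, $\E\bar f(R)\le n\,\OPT$.

\medskip\noindent\textbf{Averages over $R$.} Suppose that $\varphi$ can be computed in polynomial time, possibly using random coins, and that $0\le\varphi(R)\le\bar f(R)$. Then
$$\E\varphi(R)=\sum_jp_jf(j)\ \E\big[\varphi(R)/\bar f(R)\ \big|\ j\in R\big].$$
Each conditional expectation is the mean of a variable in $[0,1]$, which we can sample. So polynomially many samples determine $\E\varphi(R)$ within $\zeta n\,\OPT$ with high probability, however small the $p_j$ are.

\medskip\noindent\textbf{Small $k$.} If $k$ is bounded by a constant, enumerate all $S$ and solve the second stage by enumeration. Estimate the value of each $S$ as above and keep the best.

\medskip\noindent\textbf{Scaling.} By \eqref{scale}, one of $O(\log n)$ scalings satisfies $k/2\le\OPT\le k$. Every scaling produces a feasible policy. We run them all, estimate their values, and keep the best.

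\medskip\noindent\textbf{Marginals and rules.} Whenever $g$ is needed, draw polynomially many fresh samples of $A$, and let $\hat g(B)$ be the average of $f(B|A)$ over them. We have $0\le f(B|A)\le\bar f(B)$. By Hoeffding's inequality and a union bound, with high probability
$$|\hat g(B)-g(B)|\le\zeta\bar f(B)\qquad\text{for all } B \text{ with } |B|\le L_r .$$
The algorithm uses $\hat g$ in place of $g$. A rule is stored together with the samples that define its $\hat g$. Rules and pieces can therefore be evaluated and sampled in polynomial time, without recursion. The expectation in step (c) is estimated as an average over $R$, and $\E|B(R_x)|$ is estimated within $\zeta$ by direct sampling.

\medskip\noindent\textbf{Effect on the analysis.} The gain of an element piece is misjudged by at most $\zeta p_jf(j)$. A rule is suboptimal by at most $2\zeta\bar f(R_x)$. Inequality \eqref{linear} acquires an error of $O(\zeta)(n\,\OPT+\bar f(B))$, and it is applied only in expectation, to subsets of $R$.

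So each visit adds an error of $O(\zeta n\,\OPT)$ to the inequalities of Section 3.1, and an error of at most $\zeta$ to the cost. There are at most $rn$ visits, and all prices are bounded in terms of $\eps$. With $\zeta=n^{-4}$ and $n\ge k$ large, these errors are absorbed by the $O(\eps)$ terms.

\end{document}
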